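\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\V{\mathcal V}
\def\AC{\mathcal{AC}_{\varepsilon}}
\def\e{\varepsilon}
\def\de{\delta}
\def\l{\lambda}
\def\vphi{\varphi}
\def\pa{\partial}
\def\spt{{\rm spt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremMR}{Theorem MR}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Convergence of the diffused volume-preserving flow]{Convergence of the diffused volume-preserving mean curvature flow: a short proof and a sharp condition on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonforte, Maggi and Restrepo on exponential convergence of the diffused interface volume-preserving mean curvature flow to a single diffused ball. For data below the two-ball energy threshold we recover their statement in full. For compactly supported data we show that their statement is true if and only if the ratio of the double-well potential to the volume potential is nonincreasing, as it is for the standard quartic.
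\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Bonforte, Maggi and Restrepo \cite{BMR} introduced a phase-field analogue of the volume-preserving mean curvature flow in $\R^n$. Their main theorem asserts exponential convergence to a single diffused ball when the initial datum has either low energy or compact support. We give a much shorter proof, organized around a \L ojasiewicz inequality. We also find that the compactly supported case needs an additional hypothesis on the potential, and we determine this hypothesis exactly.

Throughout, $n\ge2$, $n'=n/(n-1)$, and $W\in C^{2,1}[0,1]$ satisfies
\begin{equation}\label{W}
W(0)=W(1)=0,\qquad W>0\ \text{on }(0,1),\qquad W''(0),W''(1)>0,\qquad \int_0^1\sqrt W=1 .
\end{equation}
A constant is \emph{universal} if it depends only on $n$ and $W$. Put $\Phi(s)=\int_0^s\sqrt W$ and $V=\Phi^{n'}$. The Allen--Cahn energy and the volume of $v\in H^1(\R^n;[0,1])$ are
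\[
\AC(v)=\int_{\R^n}\e\,|\nabla v|^2+\frac{W(v)}\e,\qquad \V(v)=\int_{\R^n}V(v),
\]
and the \textbf{diffused isoperimetric problem} is $\Psi(\e,m)=\inf\{\AC(v):\V(v)=m\}$. Maggi and Restrepo \cite{MR} proved that, when $\e/m^{1/n}$ is small, its minimizers are the translates $\tau_x\zeta_{\e,m}=\zeta_{\e,m}(\cdot-x)$ of one radial function, the \textbf{diffused ball}. The \textbf{diffused flow} is
\begin{equation}\label{DF}\tag{DF}
\e^2\pa_tu=2\e^2\Delta u-W'(u)+\e\,\l_\e[u(t)]\,V'(u),\qquad u(0)=u_0,
\end{equation}
where the multiplier
\[
\l_\e[v]=\frac{\int_{\R^n}2\e^2\,V''(v)|\nabla v|^2+W'(v)V'(v)}{\e\int_{\R^n}V'(v)^2}
\]
keeps the volume constant. We call $u_0$ \emph{admissible} if $u_0\in W^{2,p}(\R^n;[0,1])$ for every $p\in[2,\infty)$.

\begin{theorem}[Exponential convergence]\label{thm main}
There are universal constants $\e_0,\nu_0>0$ such that the following holds. Let $\e\in(0,\e_0)$, let $u_0$ be admissible with $\V(u_0)=1$, and assume one of
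\begin{align}
&\AC(u_0)<2\,\Psi(\e,1/2);\tag{H1}\label{H1}\\
&\spt\,u_0\text{ is compact and $W/V$ is nonincreasing on $(0,1)$};\tag{H2}\label{H2}\\
&\spt\,u_0\text{ is compact and }\e\,\AC(u_0)<\nu_0.\tag{H3}\label{H3}
\end{align}
Then there is a unique $x_0\in\R^n$ such that the solution of \eqref{DF} satisfies, for all $t\ge0$ and $p\in[2,\infty)$,
\begin{align}
0\le\AC(u(t))-\Psi(\e,1)&\le C(\e,u_0)\,e^{-t/C(\e)},\label{rate energy}\\
\|u(t)-\tau_{x_0}\zeta_{\e,1}\|_{W^{2,p}(\R^n)}&\le C(\e,u_0,p)\,e^{-t/C(\e)}.\label{rate norm}
\end{align}
\end{theorem}

\begin{theorem}[Necessity of the monotonicity condition]\label{thm counter}
Suppose that $W/V$ is not nonincreasing on $(0,1)$. Then there is a universal $c>0$ such that, for every sufficiently small $\e$, some $u_0\in C_c^\infty(\R^n;[0,1])$ with $\V(u_0)=1$ generates a flow with
\[
\AC(u(t))\ge\Psi(\e,1)+\frac c\e\qquad\forall t\ge0 .
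\]
In particular, both \eqref{rate energy} and \eqref{rate norm} fail.
\end{theorem}

\begin{remark}[Comparison with {\cite{BMR}}]
Theorem 1.1 of \cite{BMR} asserts \eqref{rate energy} and \eqref{rate norm}, for every $W$ as in \eqref{W}, under either \eqref{H1} or compactness of $\spt\,u_0$ alone. We prove the first alternative as stated. The second is false in that generality, by Theorem \ref{thm counter}, and we prove it for every $W$ for which it is true. The gap in \cite{BMR} is that the limit is identified through their Theorem 1.4, where the threshold for $\e$ depends on $u_0$. The smallness used there amounts to a condition of type \eqref{H3}. That condition holds, for small $\e$, along any family of compactly supported data with bounded energy.
\end{remark}

\begin{remark}[On assumption \eqref{H2}]
For the quartic $W=36s^2(1-s)^2$, the ratio
\[
\frac WV=\frac{36(1-s)^2}{3-2s}\,\Phi^{-1/(n-1)}
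\]
is decreasing, so all compactly supported admissible data are covered. On the other hand, let
\[
W=c_\gamma\,s^2(1-s)^2\big(\gamma+(1-2s)^2\big)^2,\qquad\gamma>0,
\]
with $c_\gamma$ fixed by \eqref{W}. As $\gamma\to0^+$, $(W/V)(1/2)$ tends to zero and $(W/V)(3/4)$ has a positive limit. Thus Theorem \ref{thm counter} applies for small $\gamma$.
\end{remark}

\begin{remark}[Related results]
For the sharp interface flow, convergence to a ball goes back to Huisken \cite{Hu} for convex sets and to Escher and Simonett \cite{ES} for nearly spherical sets. The analogue of case \eqref{H1} for flat flows is proved for $n=2,3$ in \cite{JMPS,JMOS}, by means of inequalities of \L ojasiewicz type. For autonomous semilinear equations on $\R^n$ with compactly supported data, see \cite{Fe,BJP}. Restrepo \cite{Re} treats such equations without the support assumption and indicates how his strategy adapts to \eqref{DF}. We do not use these results.
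\end{remark}

\subsection{Analysis of the flow}\label{section analysis}
Replacing $u$ by $u(\e x,\e^2t)$ reduces \eqref{DF} to the case $\e=1$ with large volume $m=\e^{-n}$, and we work at this scale from now on. We write $E=\mathcal{AC}_1$, $\l=\l_1$, $\psi(m)=\Psi(1,m)$ and $\zeta_m=\zeta_{1,m}$. The flow becomes
\begin{equation}\label{flow}
\pa_tu=\RR[u],\qquad \RR[v]=2\Delta v+F[v],\qquad F[v]=\l[v]\,V'(v)-W'(v).
\end{equation}
The original energy equals $\e^{n-1}E$. So the inequalities in \eqref{H1} and \eqref{H3} become, respectively,
\[
E(u_0)<2\,\psi(m/2),\qquad E(u_0)<\nu_0\,m .
\]

Theorem \ref{thm main} follows from four statements. The first is proved by a single contraction argument.

\begin{theorem}[Existence and bounds]\label{thm existence}
If $u_0$ is admissible, $\V(u_0)=m>0$ and $E(u_0)\le L$, then \eqref{flow} has a unique solution $u\in C([0,\infty);H^1)\cap L^\infty_{\rm loc}([0,\infty);H^2)$ with $u(0)=u_0$. It satisfies
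\[
0\le u\le1,\qquad \V(u(t))=m,\qquad |\l[u(t)]|\le C(m,L),\qquad \sup_{t\ge0}\|u(t)\|_{W^{2,p}}<\infty
\]
for all $p\in[2,\infty)$. Moreover, $E(u(t))$ is Lipschitz in $t$, with $\frac d{dt}E(u(t))=-\|\RR[u(t)]\|_{L^2}^2$ a.e.
\end{theorem}

A \textbf{bubble with multiplier $\ell$} is a nonzero $\xi\in H^1(\R^n;[0,1])$ solving
\begin{equation}\label{bubble}
2\Delta\xi=W'(\xi)-\ell\,V'(\xi)\qquad\text{on }\R^n .
\end{equation}
By \cite{MR}, there is a universal $\nu_0$ such that bubbles with $\ell<\nu_0$ are diffused balls. The second statement excludes all other bubbles at large volume. It is needed only in case \eqref{H2}, and has no counterpart in \cite{BMR}.

\begin{theorem}[Bubbles with large multiplier]\label{thm large}
If $W/V$ is nonincreasing on $(0,1)$, then every bubble with multiplier $\ell\ge\nu_0$ has volume at most a universal constant $m_1$.
\end{theorem}

Set $d(v)=\inf_{x}\|v-\tau_x\zeta_m\|_{H^1}$. The last two statements say that the flow is near a diffused ball whenever it moves slowly, and that near a diffused ball its speed controls its excess energy.

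\begin{theorem}[Compactness]\label{thm compact}
Let $m$ exceed a suitable universal constant. Let $u_0$ be admissible with $\V(u_0)=m$, and assume the rescaled form of \eqref{H1}, \eqref{H2} or \eqref{H3}. If $t_j\ge0$ and $\|\RR[u(t_j)]\|_{L^2}\to0$, then $d(u(t_j))\to0$.
\end{theorem}

\begin{theorem}[\L ojasiewicz inequality]\label{thm loj}
For every $m$ exceeding a suitable universal constant there are $\de_*(m)>0$ and $C_*(m)\ge1$ such that
\[
E(v)-\psi(m)\le C_*\,\|\RR[v]\|_{L^2}^2
\]
whenever $v\in H^2(\R^n;[0,1])$, $\V(v)=m$ and $d(v)\le\de_*$.
\end{theorem}

We use no result of \cite{BMR}. Our inputs beyond textbook material are the static results of \cite{MR} and the symmetry theorem of \cite{GNN}, on which \cite{BMR} relies too. We do not need the regularization of $V$, the nucleation lemmas, the third-order estimates, the time derivative of the dissipation, or the expansion in spherical harmonics found there.

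The general plan of extracting bubbles, identifying them and then using stability is that of \cite{BMR}, and most of our tools are classical. Contracting in a weaker norm is a device of Kato \cite{Ka}. Bubble extraction comes from Lions \cite{Li}. The reflection argument for compactly supported data goes back to Jones \cite{Jo}, and is used in \cite{Fe,BMR}. The radial energy in Section \ref{section large} is standard; see \cite{PS}. The passage from a gradient inequality to convergence is due to \L ojasiewicz and Simon \cite{Si}.

\subsection{Organization of the paper}
Section \ref{section background} states the results we quote and some elementary facts. Sections \ref{section existence}--\ref{section loj} prove the four theorems above, and Section \ref{section main} deduces Theorem \ref{thm main}. Section \ref{section counter} proves Theorem \ref{thm counter}.

\section{Background material}\label{section background}

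\subsection{Conventions and elementary facts}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$. Integrals without a domain are over $\R^n$. With $\alpha=1/(n-1)$ we have
\[
V'=n'\,\Phi^{\alpha}\sqrt W,\qquad V''=n'\,\Phi^\alpha\Big(\frac{W'}{2\sqrt W}+\alpha\,\frac W\Phi\Big),
\]
and the last bracket extends continuously to $[0,1]$. Hence $V\in C^2[0,1]$, $V'>0$ on $(0,1)$, and $V'(0)=V'(1)=V''(0)=0$. Moreover,
\begin{align}
&s^2\le C\,(W+V),\qquad |W'V'|\le C\,W&&\text{on }[0,1],\label{elementary}\\
&V=o(s^2),\qquad sV'/V\to2n',\qquad s^2V''/V=O(1)&&\text{as }s\to0^+.\label{near zero}
\end{align}
We extend $W'$ and $V'$ by zero outside $[0,1]$, which makes them Lipschitz on $\R$.

The heat semigroup $S_t=e^{2t\Delta}$ is a contraction on every $W^{k,p}$. For $0<t\le1$ and $2\le p\le\infty$ it satisfies
\begin{equation}\label{heat}
\|S_tf\|_{W^{k+1,p}}\le C\,t^{-1/2}\|f\|_{W^{k,p}},\qquad \|S_tf\|_{W^{2,p}}\le C\,t^{-1-n/4}\|f\|_2 .
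\end{equation}

For $a\in(0,1]$ let $\psi_a(m)=\inf\{E(v):v\in H^1(\R^n;[0,a]),\ \V(v)=m\}$, so that $\psi_1=\psi$. Then
\begin{equation}\label{dilation}
\frac{\psi_a(m)}m\ \text{ is nonincreasing in $m$},\qquad \lim_{m\to\infty}\frac{\psi_a(m)}m\le\frac{W(a)}{V(a)} .
\end{equation}
Indeed, dilating by a factor $s\ge1$ multiplies $\V$ by $s^n$ and $E$ by at most $s^n$. For the limit, test with $a\min\{1,(R-|x|)_+\}$ and let $R\to\infty$. In particular, $\psi(m)=o(m)$.

\subsection{Bubbles and diffused balls}
By elliptic regularity and the strong maximum principle, a bubble $\xi$ belongs to $C^2\cap H^3\cap W^{2,p}$ for all $p\in[2,\infty)$, vanishes at infinity, and satisfies $0<\xi<1$. By the theorem of Gidas, Ni and Nirenberg \cite{GNN} (see also \cite[Theorem 6.2]{MR}), it is radially decreasing about some point. Multiplying \eqref{bubble} by a cut-off of $x\cdot\nabla\xi$ gives Pohozaev's identity $\ell\,\V(\xi)=\int W(\xi)+\frac{n-2}n\int|\nabla\xi|^2$. Therefore
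\begin{equation}\label{poho}
0<\ell\,\V(\xi)\le E(\xi).
\end{equation}

The following is contained in \cite[Theorem 1.1 and Lemma 4.4]{MR}, rescaled to $\e=1$.

\begin{theoremMR}
There are universal constants $m_0,\nu_0>0$ such that:

{\rm(i)} For $m>m_0$, the minimizers of $\psi(m)$ are the translates of a radial, strictly decreasing function $\zeta_m$. It is a bubble, and its multiplier $\Lambda_m$ is strictly decreasing in $m$.

{\rm(ii)} Every bubble with multiplier $\ell\in(0,\nu_0)$ is a translate of some $\zeta_m$ with $m>m_0$ and $\Lambda_m=\ell$.

{\rm(iii)} For $m>m_0$, the quadratic form
\[
Q(\vphi)=\int2|\nabla\vphi|^2+\big(W''(\zeta_m)-\Lambda_mV''(\zeta_m)\big)\vphi^2
\]
is positive on every nonzero radial $\vphi\in H^1$ with $\int V'(\zeta_m)\,\vphi=0$.
\end{theoremMR}

\section{Existence and bounds (Proof of Theorem \ref{thm existence})}\label{section existence}

\begin{proof}[Proof of Theorem \ref{thm existence}]
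\emph{Step one, the multiplier.} If $v\in H^1(\R^n;[0,1])$, $\V(v)=m$ and $E(v)\le L$, then
\begin{equation}\label{apriori}
\|v\|_{H^1}+\|V'(v)\|_2^{-1}+|\l[v]|\le C(m,L).
\end{equation}
Indeed, \eqref{elementary} bounds $\|v\|_{H^1}$ and the numerator of $\l[v]$. For every $\eta>0$ we have $V\le\eta s^2+C_\eta V^{n'}$ on $[0,1]$. The Sobolev inequality for $V(v)\in W^{1,1}$ then gives
\[
m\le\eta\|v\|_2^2+C_\eta\big(\|V'(v)\|_2\,\|\nabla v\|_2\big)^{n'} .
\]
Choosing $\eta$ so that the first term is at most $m/2$ proves \eqref{apriori}.

Next, for $v\in H^2$ and $w\in H^1$,
\[
\int\nabla v\cdot\nabla(V'(v))-\int\nabla w\cdot\nabla(V'(w))=\int\nabla(v-w)\cdot\nabla(V'(w))-\int\big(V'(v)-V'(w)\big)\Delta v .
\]
Since $V'$ and $W'$ are Lipschitz, it follows that
\begin{equation}\label{lip}
|\l[v]-\l[w]|\le C(K)\,\|v-w\|_{H^1}
\end{equation}
whenever $\|v\|_{H^2}$, $\|w\|_{H^1}$, $\|V'(v)\|_2^{-1}$ and $\|V'(w)\|_2^{-1}$ are at most $K$.

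\medskip
\noindent\emph{Step two, local solutions.} The set $\B_K=\{v:\|v\|_{H^2}\le K,\ \|V'(v)\|_2\ge1/K\}$ is closed in $H^1$. For $v,w\in\B_K$,
\[
\|F[v]\|_{H^1}\le C(K),\qquad \|F[v]-F[w]\|_2\le C(K)\,\|v-w\|_{H^1}.
\]
Choose $K$ with $u_0\in\B_{K/2}$, and let $T\le1$. Give $X=C([0,T];\B_K)$ the complete metric of $C([0,T];H^1)$, and put
\[
\mathcal Tu(t)=S_tu_0+\int_0^tS_{t-s}F[u(s)]\,ds .
\]
By \eqref{heat}, for $u,v\in X$,
\begin{gather*}
\|\mathcal Tu(t)\|_{H^2}\le K/2+C(K)\sqrt T,\qquad \|\mathcal Tu(t)-u_0\|_2\le C(K)\,T,\\
\sup_t\|\mathcal Tu(t)-\mathcal Tv(t)\|_{H^1}\le C(K)\sqrt T\,\sup_t\|u(t)-v(t)\|_{H^1}.
\end{gather*}
So $\mathcal T$ is a contraction of $X$ for some $T=T(K)>0$. The last estimate also gives uniqueness in the stated class.

The fixed point solves \eqref{flow}, with $\pa_tu\in L^\infty(0,T;L^2)$. Since $F[u]=0$ wherever $u\notin[0,1]$, testing with $u_-$ and $(u-1)_+$ gives $0\le u\le1$. The definition of $\l$ says that $\int V'(u)\RR[u]=0$. Hence $\V(u(t))=m$ and
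\[
\frac d{dt}E(u)=\int\big(\l[u]V'(u)-\RR[u]\big)\RR[u]=-\|\RR[u]\|_2^2 .
\]

\medskip
\noindent\emph{Step three, global bounds.} As long as the solution exists, $u(t)$ satisfies \eqref{apriori}. Thus $\|F[u]\|_{W^{k,p}}\le C(m,L)\|u\|_{W^{k,p}}$ for $k=0,1$. Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=S_hu(t-h)+\int_0^hS_sF[u(t-s)]\,ds,\qquad 0<h\le t,
\end{equation}
with $h=\min\{t,1\}$, gives
\[
\|u(t)\|_{W^{k+1,p}}\le\|u_0\|_{W^{k+1,p}}+C(m,L)\sup_{s\le t}\|u(s)\|_{W^{k,p}},\qquad k=0,1 .
\]
As $u$ is bounded in $L^2\cap L^\infty$, it is bounded in $W^{2,p}$ for each $p\in[2,\infty)$. In particular $u(t)$ stays in one set $\B_K$, so step two extends it to all times.
\end{proof}

By Morrey's inequality, the functions $u(t)$, $t\ge0$, are equi-Lipschitz. So $F[u]$ is bounded, continuous, and Lipschitz in $x$, and \eqref{duhamel} shows that $u$ is a classical solution.

\section{Bubbles with large multiplier (Proof of Theorem \ref{thm large})}\label{section large}

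\begin{proof}[Proof of Theorem \ref{thm large}]
Write $\xi=\xi(r)$ with $\xi'\le0$, and put $G=W-\ell V$. All constants in this proof are universal; in particular they do not depend on $\ell\ge\nu_0$.

\medskip
\noindent\emph{Step one, $\xi$ stays away from $1$ outside a fixed ball.} The function $J=(\xi')^2-G(\xi)$ is integrable on $\R^n$ and satisfies $J'=-2(n-1)(\xi')^2/r$. Hence
\begin{equation}\label{J}
J(r)=2(n-1)\int_r^\infty\xi'(s)^2\,\frac{ds}s\ge0 .
\end{equation}
For $s\ge r$ we have $\xi'(s)^2\le J(r)+\max W$, and $\int_r^\infty|\xi'|\le1$. So $J(r)\le Cr^{-1}(J(r)+C)^{1/2}$, and therefore $J(r)\le C/r$ for $r\ge1$. Now $\nu_0V(\xi)-W(\xi)\le J$, and $\nu_0V(1)-W(1)=\nu_0$. Thus there are universal $b<1$ and $R_1\ge1$ such that $\xi\le b$ on $[R_1,\infty)$.

\medskip
\noindent\emph{Step two, a differential inequality.} On $(0,1)$ let $q=V/V'$ and
\[
P=G-qG'=W-qW'=-qV\,(W/V)'\ge0 .
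\]
Note that $P$ does not depend on $\ell$. By \eqref{near zero}, $q\sim s/(2n')$ and $P\sim W''(0)s^2/(2n)$ as $s\to0^+$. So $P\ge c\,q^2$ on some interval $(0,\de]$. Again by \eqref{near zero}, $q$ and $q'=1-VV''/(V')^2$ are bounded on $(0,b]$.

Fix $k\ge1$ with $k+q'\ge1/2$ on $(0,b]$, and set $z=V(\xi)^{-k}$. Then $z\ge1$ and $z'\ge0$. For $r\ge R_1$, evaluating $q$, $q'$, $G'$ and $P$ at $\xi$,
\begin{equation}\label{sub}
\Delta z=\frac{kz}{q^2}\Big((k+q')(\xi')^2-q\,\Delta\xi\Big)\ge\frac{kz}{2q^2}\big((\xi')^2-qG'\big)=\frac{kz}{2q^2}\,(J+P).
\end{equation}
We also note that if $\theta>0$, $0<s\le r$ and $\Delta z\ge\theta z$ on $[r,r+s]$, then
\begin{equation}\label{growth}
z(r+s)\ge(1+2^{-n}\theta s^2)\,z(r).
\end{equation}
This follows by integrating $(\rho^{n-1}z'(\rho))'\ge\theta\,r^{n-1}z(r)$ twice.

\medskip
\noindent\emph{Conclusion.} Let $R$ be the least $r\ge2R_1$ with $\xi(r)\le\de$. On $[R,\infty)$, \eqref{sub} gives $\Delta z\ge cz$, so $z(r+1)\ge(1+c)z(r)$. Hence $V(\xi(r))\le Ce^{-c(r-R)}$ for $r\ge R$, and $\V(\xi)\le CR^n$.

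It remains to bound $R$ when $R>2R_1$, in which case $\xi(R)=\de$. From $z(R+1)\ge(1+c)z(R)$ we get $\xi(R)-\xi(R+1)\ge c$. By \eqref{J} and the Cauchy--Schwarz inequality, $J\ge J(R)\ge c/R$ on $[R/2,R]$. On that interval \eqref{sub} therefore gives $\Delta z\ge(c/R)z$. Now \eqref{growth}, with $r=s=R/2$, yields $V(\de)^{-k}=z(R)\ge cR$.
\end{proof}

\section{Compactness at times of small dissipation (Proof of Theorem \ref{thm compact})}\label{section compact}

\begin{proof}[Proof of Theorem \ref{thm compact}]
It suffices to prove the claim along a subsequence, and we extract subsequences without comment. The functions $u_j=u(t_j)$ are bounded in $H^1$ and equi-Lipschitz, and we may assume $\l[u_j]\to\ell$.

\medskip
\noindent\emph{Step one, extraction of bubbles.} For any points $x_j$, a subsequence of $u_j(x_j+\cdot)$ converges locally uniformly and weakly in $H^1$. The limit is either zero or a bubble $\xi$ with multiplier $\ell$. At the maximum point of such a bubble, $W'(\xi)\le\ell V'(\xi)$. Since $W'(s)>\ell V'(s)$ for small $s>0$, we get $\max\xi\ge c(\ell)>0$. By the Lipschitz bound, the volumes of these bubbles have a common positive lower bound.

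Suppose we have found $M\ge0$ bubbles $\xi_i=\lim_ju_j(x_j^i+\cdot)$ with $|x_j^i-x_j^k|\to\infty$ for $i\ne k$. Put $r_j=u_j-\sum_i\tau_{x_j^i}\xi_i$. Each sequence $r_j(x_j^i+\cdot)$ tends to zero locally uniformly. So if $\|r_j\|_\infty\not\to0$, points where $|r_j|$ stays away from zero diverge from all the $x_j^i$, and they produce one more bubble. Lower semicontinuity on disjoint balls gives
\[
\sum_i\V(\xi_i)\le m,\qquad \sum_iE(\xi_i)\le E(u_0).
\]
Hence the process stops at a finite $M$, with $\|r_j\|_\infty\to0$.

Outside the balls $B_\rho(x_j^i)$, $u_j$ is now uniformly small when $\rho$ and $j$ are large. Since $\|u_j\|_2$ is bounded, we conclude that
\begin{equation}\label{split}
\int g(u_j)\to\sum_{i=1}^M\int g(\xi_i)\qquad\text{for all $g\in C[0,1]$ with $g(s)=o(s^2)$ as $s\to0^+$}.
\end{equation}
Taking $g=V$ gives $\sum_i\V(\xi_i)=m$, so $M\ge1$. Summing \eqref{poho} gives
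\begin{equation}\label{ell}
0<\ell\le E(u_0)/m .
\end{equation}

\medskip
\noindent\emph{Step two, $M=1$ and $\xi_1$ is a translate of $\zeta_m$.} Assume \eqref{H1}. By \eqref{ell} and \eqref{dilation}, $\ell<2\psi(m/2)/m<\nu_0$ if $m$ exceeds a universal constant. By Theorem MR(i),(ii), all the $\xi_i$ are translates of a single diffused ball, whose volume must be $m/M$. If $M\ge2$, then \eqref{dilation} gives $E(u_0)\ge M\psi(m/M)\ge2\psi(m/2)$, contrary to \eqref{H1}.

Assume now \eqref{H2} or \eqref{H3}, with $\spt\,u_0\subset B_\rho(0)$. Let $|x|\ge|y|+2\rho$. The half-space $\Omega$ of points closer to $x$ than to $y$ does not meet $B_\rho(0)$. If $\sigma$ is the reflection across $\pa\Omega$, then $w=u\circ\sigma-u$ vanishes on $\pa\Omega$ and is nonnegative in $\Omega$ at $t=0$. It also satisfies $|\pa_tw-2\Delta w|\le C|w|$. Testing with $w_-$ in $\Omega$ and using Gronwall's lemma gives $w\ge0$ there. In particular $u(x,t)\le u(y,t)$. Integrating the square of this inequality in $y$,
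\[
u(x,t)^2\,|B_{|x|-2\rho}|\le\|u(t)\|_2^2\le C\qquad\text{for }|x|>2\rho,\ t\ge0 .
\]
As $u_j(x_j^i)\to\xi_i(0)>0$, each sequence $(x_j^i)_j$ is bounded. Hence $M=1$ and $\V(\xi_1)=m$. Finally, $\ell<\nu_0$: under \eqref{H3} by \eqref{ell}, and under \eqref{H2} by Theorem \ref{thm large}, once $m>m_1$. So Theorem MR(ii) applies.

\medskip
\noindent\emph{Step three, strong convergence.} After translations, $u_j\rightharpoonup\zeta_m$ in $H^1$. We have
\[
\int2|\nabla u_j|^2+u_jW'(u_j)-\l[u_j]\,u_jV'(u_j)=-\int u_j\,\RR[u_j]\to0,
\]
and the corresponding integral for $\zeta_m$, with multiplier $\ell$, vanishes. Apply \eqref{split} to $g=sV'(s)$ and to $g=sW'(s)-W''(0)s^2$. This gives
\[
\int2|\nabla u_j|^2+W''(0)\,u_j^2\to\int2|\nabla\zeta_m|^2+W''(0)\,\zeta_m^2 .
\]
Weak convergence and convergence of these Hilbert norms imply $u_j\to\zeta_m$ in $H^1$.
\end{proof}

\section{The \L ojasiewicz inequality (Proof of Theorem \ref{thm loj})}\label{section loj}

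\begin{proof}[Proof of Theorem \ref{thm loj}]
Fix $m>m_0$; constants may depend on $m$. Write $\zeta=\zeta_m$, $\Lambda=\Lambda_m$, $G=W-\Lambda V$ and $\LL=-2\Delta+G''(\zeta)$. Then $\LL\nabla\zeta=0$ and $\int V'(\zeta)\nabla\zeta=0$.

\medskip
\noindent\emph{Step one, coercivity.} We claim that
\begin{equation}\label{coercive}
Q(\vphi)\ge c\,\|\vphi\|_{H^1}^2\qquad\text{on}\quad Y=\Big\{\vphi\in H^1:\int\vphi\,V'(\zeta)=0,\ \int\vphi\,\nabla\zeta=0\Big\}.
\end{equation}
Since $G''$ is bounded, it is enough to show that $\mu=\inf\{Q(\vphi):\vphi\in Y,\ \|\vphi\|_2=1\}$ is positive. Suppose $\mu\le0$, and write
\[
Q(\vphi)-\mu\|\vphi\|_2^2=\int\Big(2|\nabla\vphi|^2+(W''(0)-\mu)\vphi^2\Big)+\int\big(G''(\zeta)-W''(0)\big)\vphi^2 .
\]
The first integral is the square of an equivalent norm on $H^1$. The second is weakly continuous, because its coefficient vanishes at infinity. So a minimizing sequence has a nonzero weak limit $\vphi\in Y$ with $Q(\vphi)=\mu\|\vphi\|_2^2$. This function solves
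\[
\LL\vphi=\mu\vphi+\beta\,V'(\zeta)+\gamma\cdot\nabla\zeta
\]
for some $\beta\in\R$ and $\gamma\in\R^n$. Testing with $\gamma\cdot\nabla\zeta$ shows that $\gamma=0$.

Let $\omega$ be a unit vector, $\Omega=\{x\cdot\omega>0\}$, and $\sigma$ the reflection across $\pa\Omega$. Then $f=\vphi-\vphi\circ\sigma$ belongs to $H^1_0(\Omega)$ and solves $\LL f=\mu f$. The function $z=-\omega\cdot\nabla\zeta$ solves $\LL z=0$, and is positive in $\Omega$ by the strong maximum principle. Therefore
\[
2\int_\Omega z^2\,|\nabla(f/z)|^2\le\int_\Omega2|\nabla f|^2+G''(\zeta)f^2=\mu\int_\Omega f^2\le0 .
\]
The first inequality is the classical ground state representation. For $f\in C_c^\infty(\Omega)$ it is an identity, obtained by testing $\LL z=0$ with $f^2/z$, and it extends to $H^1_0(\Omega)$ by Fatou's lemma.

Thus $f$ is a multiple of $z$ on $\Omega$. But $\int_\Omega fz=\int\vphi z=0$, so $f=0$. As $\omega$ is arbitrary, $\vphi$ is radial. This contradicts Theorem MR(iii) and proves \eqref{coercive}.

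\medskip
\noindent\emph{Step two, linearization.} Below, $o(1)$ refers to the limit $d(v)\to0$. Translate $v$ so that $\zeta$ is a translate nearest to $v$ in $L^2$, and put $w=v-\zeta$. Then $\int w\,\nabla\zeta=0$. Also $\|w\|_{H^1}=o(1)$. Indeed, if $\|v-\tau_x\zeta\|_{H^1}=o(1)$, then $\zeta-\tau_x\zeta$ is $o(1)$ in $L^2$ and bounded in $H^2$, hence $o(1)$ in $H^1$. Since $\l[\zeta]=\Lambda$, \eqref{lip} gives $\l[v]-\Lambda=o(1)$.

Taylor expansion of the identity $\V(v)=\V(\zeta)$, at $\zeta$ and at $v$, gives
\[
\Big|\int V'(\zeta)\,w\Big|+\Big|\int V'(v)\,w\Big|\le C\|w\|_2^2 .
\]
So $w$ differs from an element of $Y$ by $O(\|w\|_2^2)\,V'(\zeta)$. By \eqref{coercive}, $Q(w)\ge c\|w\|_{H^1}^2$ when $d(v)$ is small. Using the equation for $\zeta$,
\begin{align*}
-\int\RR[v]\,w&=\int2|\nabla w|^2+\big(G'(v)-G'(\zeta)\big)w-(\l[v]-\Lambda)\int V'(v)\,w\\
&=Q(w)+o(1)\,\|w\|_{H^1}^2 .
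\end{align*}
For the last equality we used $H^1\subset L^{2n'}$ and the uniform continuity of $G''$, which gives
\[
\big|G'(v)-G'(\zeta)-G''(\zeta)w\big|\,|w|\le\eta\,w^2+C_\eta|w|^{2n'}\qquad\forall\eta>0 .
\]
Hence $\|w\|_{H^1}\le C\|\RR[v]\|_2$ when $d(v)$ is small. Finally, $\zeta$ is a critical point of $E-\Lambda\V$, so
\[
E(v)-\psi(m)=(E-\Lambda\V)(v)-(E-\Lambda\V)(\zeta)\le C\|w\|_{H^1}^2\le C\|\RR[v]\|_2^2 .\qedhere
\]
\end{proof}

\section{Exponential convergence (Proof of Theorem \ref{thm main})}\label{section main}

\begin{proof}[Proof of Theorem \ref{thm main}]
Choose $\e_0$ so that Theorems \ref{thm compact} and \ref{thm loj} apply to all $m>\e_0^{-n}$, and rescale as in Section \ref{section analysis}. Put $\E(t)=E(u(t))-\psi(m)\ge0$ and $D(t)=\|\RR[u(t)]\|_2$. Then $\E'=-D^2$, so $D(t_j)\to0$ for some $t_j\to\infty$. Below, $C$ may depend on $m$ and $u_0$, and in step three on $p$.

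\medskip
\noindent\emph{Step one, decay of the energy.} By Theorem \ref{thm compact} there is $\eta=\eta(m,u_0)>0$ such that $D(t)\le\eta$ implies $d(u(t))\le\de_*$. By Theorem \ref{thm loj}, at all such times
\begin{equation}\label{PL}
\E(t)\le C_*\,D(t)^2 .
\end{equation}
In particular $\E(t_j)\to0$, so $\E\le\eta^2$ on some interval $[T,\infty)$. On that interval \eqref{PL} also holds when $D(t)>\eta$, because $C_*\ge1$. Thus $\E'\le-\E/C_*$ a.e.\ on $[T,\infty)$, and
\[
\E(t)\le Ce^{-2\kappa t}\qquad\forall t\ge0,\qquad\text{where }\kappa=\frac1{2C_*(m)} .
\]
This is \eqref{rate energy}.

\medskip
\noindent\emph{Step two, convergence in $L^2$.} We have $\int_t^{t+1}\|\pa_tu\|_2\le\E(t)^{1/2}$. Summing over unit intervals, $u(t)$ has a limit $u_\infty$ in $L^2$, and $\|u(t)-u_\infty\|_2\le Ce^{-\kappa t}$. Since $d(u(t_j))\to0$ and the translates of $\zeta_m$ form a closed subset of $L^2$, we have $u_\infty=\tau_{x_0}\zeta_m$. The point $x_0$ is unique, being the maximum point of $u_\infty$.

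\medskip
\noindent\emph{Step three, convergence in $W^{2,p}$.} The difference $w=u-u_\infty$ solves $\pa_tw-2\Delta w=F[u]-F[u_\infty]$. The right-hand side is bounded in $W^{1,p}$, uniformly in time. By Duhamel's formula and \eqref{heat},
\[
\|w(t)\|_{W^{2,p}}\le C\big(h^{-1-n/4}e^{-\kappa t}+h^{1/2}\big)\qquad\text{for }0<h\le1\le t .
\]
The choice $h=e^{-4\kappa t/(n+6)}$ gives $\|w(t)\|_{W^{2,p}}\le Ce^{-2\kappa t/(n+6)}$ for $t\ge1$. For $t\le1$ this bound follows from Theorem \ref{thm existence}. The exponent depends on neither $u_0$ nor $p$, so scaling back proves \eqref{rate norm}.
\end{proof}

\section{Flows trapped at an intermediate level (Proof of Theorem \ref{thm counter})}\label{section counter}

\begin{proof}[Proof of Theorem \ref{thm counter}]
By assumption $(W/V)'(a)>0$ for some $a\in(0,1)$, that is, $W'(a)/V'(a)>W(a)/V(a)$. Choose $K>W(a)/V(a)$ and $b\in(a,1)$ with $W'\ge KV'$ on $[a,b]$. By \eqref{dilation}, $\beta=K-\psi_a(m)/m$ is positive for all large $m$. Fix such an $m$. We show that almost minimizers of $\psi_a(m)$ generate flows that never reach the level $b$.

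\medskip
\noindent\emph{Step one, exceeding the level $a$ costs energy.} Let $v\in H^1(\R^n;[0,b])$ with $\V(v)=m$, and put $\theta(v)=\int(V(v)-V(a))_+$. The function $\min\{v,a\}$ has volume $m-\theta(v)>0$ and energy at most $E(v)-K\theta(v)$. So, by \eqref{dilation},
\begin{equation}\label{barrier}
E(v)\ge\psi_a\big(m-\theta(v)\big)+K\,\theta(v)\ge\psi_a(m)+\beta\,\theta(v).
\end{equation}

\medskip
\noindent\emph{Step two, trapping.} By cutting off, mollifying and dilating, we find $u_0^k\in C_c^\infty(\R^n;[0,a])$ with $\V(u_0^k)=m$ and $E(u_0^k)\to\psi_a(m)$. Let $u^k$ be the corresponding flows. By Theorem \ref{thm existence}, $\|F[u^k(t)]\|_\infty\le A$ with $A$ independent of $k$ and $t$. Moreover $t\mapsto\|u^k(t)\|_\infty$ is continuous, since $u^k$ is continuous in $L^2$ and equi-Lipschitz in $x$.

Suppose that $\|u^k(t)\|_\infty$ reaches $b$, for the first time at $t_k$. By \eqref{duhamel}, $b\le a+At_k$, so $t_k\ge h:=\min\{1,(b-a)/A\}$. Using \eqref{duhamel} again, together with \eqref{heat},
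\[
\|\nabla u^k(t_k)\|_\infty\le C\,(h^{-1/2}+A).
\]
Hence $u^k(t_k)\ge(a+b)/2$ on a ball whose radius does not depend on $k$. It follows that $\theta(u^k(t_k))\ge\theta_0$ for some $\theta_0>0$ independent of $k$. Then \eqref{barrier} gives
\[
E(u_0^k)\ge E(u^k(t_k))\ge\psi_a(m)+\beta\,\theta_0,
\]
which is false for large $k$.

\medskip
\noindent\emph{Conclusion.} For large $k$ we thus have $u^k<b$ at all times. The number $c=\frac12\inf_{(0,b]}W/V$ is positive, and
\[
E(u^k(t))\ge\int W(u^k(t))\ge2c\,m\qquad\forall t\ge0 .
\]
Since $\psi(m)=o(m)$, we get $E(u^k(t))\ge\psi(m)+c\,m$ for large $m$. Multiplying by $\e^{n-1}$, with $m=\e^{-n}$, gives the stated inequality. It contradicts \eqref{rate energy}, and also \eqref{rate norm}, because $\AC$ is continuous on $H^1$.
\end{proof}

\end{document}
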